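\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hor}{\mathfrak{hor}}
\newcommand{\grten}{\mathbin{\widehat{\otimes}}}
\newcommand{\gF}{\widehat{F}}
\newcommand{\gX}{\widehat{X}}
\newcommand{\gY}{\widehat{Y}}
\newcommand{\gs}{\widehat{\sigma}}
\newcommand{\gt}{\widehat{\tau}}
\newcommand{\Dur}{\DJ ur\dj evi\'c}
\newcommand{\bla}[1]{\textup{(}\textit{#1}\textup{)}}

\begin{document}
\title[Braiding by Reordering Products]
{A Short Proof that\\ Quantum Principal Bundles are Braided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of \Dur's theorem that every quantum principal bundle
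carries a canonical braid operator, which respects the product and the
*-structure and extends to every differential calculus on the bundle. The
operator is treated as the rule for interchanging two copies of the bundle
algebra inside an ordinary tensor product of algebras. The braid equation
then compares the two ways of reversing the order of three copies. None of
the usual identities for the translation map is needed, and the antipode
enters only in the explicit formula for the inverse. The same argument
applies to functions and to differential forms. It also gives the
characterization of classical structure groups in terms of the braiding.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of
\Dur\ \cite{d-braid} that quantum principal bundles are braided. We prove
the whole statement, both for functions and for differential forms:
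Proposition~2.1, Lemma~2.2 and Proposition~3.1 of \cite{d-braid}.

A quantum principal bundle \cite{d-qpb} is described by a *-algebra $\cB$
with a free coaction $F$ of a Hopf *-algebra $\cA$. The braiding $\sigma$
acts on the tensor square of $\cB$ over the base algebra. In \cite{d-braid}
it is defined by a formula involving the translation map. Its properties are
checked by iterating this formula and reducing the outcome with a list of
identities for the translation map. It is observed there, afterwards, that
$\sigma$ is characterized by the multiplicativity of the Galois map $X$.
D\k{a}browski, Hadfield, Hajac and Wagner \cite[Section~1.4]{dhhw} take this
observation as their definition, and so do Del Donno, Latini and Weber
\cite[Section~5]{dlw}, who also treat forms. The proof in \cite{dhhw} is the
closest to ours. It first derives six identities for the translation map,
and then uses them to expand and compare the two sides of the braid equation
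in Sweedler notation. Over a one-point base one can instead appeal to the
Yetter--Drinfeld module structure going back to Doi and Takeuchi \cite{dt},
but in general that structure exists only on the centralizer of the base
algebra.

In Section~2 we start from the same description of $\sigma$, and never
expand it. We read it as a rule for interchanging two homomorphisms out of
$\cB$. Such a rule survives composition with any further homomorphism. There
are three evident homomorphisms $\cB\to\cB\otimes\cA\otimes\cA$, and each
pair of them inherits the rule in this way. The braid equation follows in two
lines. The relations with the product are obtained from the same rule.

Reordering products is a familiar device for twisted tensor products: an
algebra factorization determines a twisting map \cite{cimz}, and iterated
factorizations are governed by the braid equation
\cite[Theorem~2.1]{jlpv}. For the link between a *-structure and the inverse
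of a twisting map, see \cite[Section~2.2]{lp}. The point added here is that
the coaction axioms alone provide the required threefold factorization, with
the same $\sigma$ for all three pairs of factors.

Section~3 passes to differential forms. Since the argument for the braid and
product relations does not permute tensor factors, it acquires no signs.
In Section~4 the method is applied to the criterion
\cite[Proposition~4.1]{d-braid} for the structure group to be classical. The
construction of gauge bundles in \cite{d-braid} is not revisited.

The only theorem about bundles that we quote is the bijectivity of the Galois
map, for functions and for forms \cite{d-ext}. It is needed before the
braiding can even be defined, and it is an input of \cite{d-braid} as well.

\section{The Canonical Braid Operator}

Let $\cA$ be the Hopf *-algebra of a compact matrix quantum group $G$, with
coproduct $\phi$, counit $\epsilon$ and bijective antipode $\kappa$.
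Algebras are nonzero and unital, and homomorphisms preserve units. A quantum
principal $G$-bundle $P$ over $M$ consists of a *-algebra $\cB$ and a
*-homomorphism $F\colon\cB\to\cB\otimes\cA$ with
\[
(F\otimes\id)F=(\id\otimes\phi)F,\qquad(\id\otimes\epsilon)F=\id,
\]
such that the map $b\otimes q\mapsto(b\otimes1)F(q)$ is onto
$\cB\otimes\cA$. Put $j(b)=b\otimes1$. The base $M$ is described by the
*-subalgebra $\cV\subseteq\cB$ on which $F$ and $j$ agree. We write $\cB_n$
for the $n$-fold tensor power of $\cB$ over $\cV$, and
$\mu\colon\cB_2\to\cB$ for the product. The standard conjugation of $\cB_2$
is $(b\otimes q)^*=q^*\otimes b^*$.

Homomorphisms $f_1,\dots,f_n\colon\cB\to\cC$ that agree on $\cV$ define a
linear map
\[
[f_1,\dots,f_n]\colon\cB_n\to\cC,\qquad
b_1\otimes\dots\otimes b_n\mapsto f_1(b_1)\cdots f_n(b_n).
\]
In particular we have two $\cV$-bimodule maps $\cB_2\to\cB\otimes\cA$,
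\[
X=[j,F],\qquad Y=[F,j].
\]
For every quantum principal bundle the Galois map $X$ is bijective
\cite[Proposition~1]{d-ext}; see also \cite{sch}. The translation map is
$\tau(a)=X^{-1}(1\otimes a)$. Since $X$ is left $\cB$-linear,
$X^{-1}(b\otimes a)=b\tau(a)$. Hence the $\cV$-bimodule map
$\sigma=X^{-1}Y$ is given by
\[
\sigma(b\otimes q)=\sum_k b_kq\,\tau(c_k),\qquad
\text{where }F(b)=\sum_kb_k\otimes c_k.
\]
This is the operator $\sigma_M$ of \cite{d-braid}. On $\cB_3$ we put
$\sigma_1=\sigma\otimes\id$ and $\sigma_2=\id\otimes\sigma$.

By definition $[j,F]\sigma=[F,j]$. Composing with a homomorphism
$\psi\colon\cB\otimes\cA\to\cC$, we get the \emph{exchange rule}
\begin{equation}\label{rule}
[f,g]\,\sigma=[g,f]\qquad\text{whenever } f=\psi j,\quad g=\psi F.
\end{equation}
Multiplying by a third factor on either side, we see that the rule applies
equally to adjacent entries of a longer bracket:
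$[f,g,h]\sigma_1=[g,f,h]$ and $[h,f,g]\sigma_2=[h,g,f]$.

\begin{pro}\label{main}
\bla{i} The operator $\sigma$ is invertible, $\sigma^{-1}={*}\sigma{*}$, and
\begin{equation}\label{inv}
\sigma^{-1}(q\otimes b)=\sum_k\tau\bigl(\kappa^{-1}(c_k)\bigr)\,qb_k.
\end{equation}

\bla{ii} The braid equation
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ holds on $\cB_3$.

\smallskip
\bla{iii} Products pass through the braiding:
\[
\sigma(\mu\otimes\id)=(\id\otimes\mu)\sigma_1\sigma_2,\qquad
\sigma(\id\otimes\mu)=(\mu\otimes\id)\sigma_2\sigma_1.
\]

\bla{iv} The product is braided-commutative: $\mu\sigma=\mu$.
\end{pro}

\begin{proof}
\bla{i} As $j$ and $F$ are *-homomorphisms, $Y{*}={*}X$. So
$\sigma{*}=X^{-1}{*}X$ is an involution, which says that $\sigma$ is
invertible with inverse ${*}\sigma{*}$.

For the explicit formula we use the standard map \cite{kt}
\[
T\colon\cB\otimes\cA\to\cB\otimes\cA,\qquad
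T(b\otimes a)=F(b)\bigl(1\otimes\kappa(a)\bigr).
\]
We have $T(j(b)z)=F(b)T(z)$, and $TF=j$ by the antipode axiom. Therefore
$TX=Y$, and so $Y\tau(a)=1\otimes\kappa(a)$. Since $Y$ is right
$\cB$-linear, it sends the right side of \eqref{inv} to
$\sum_kqb_k\otimes c_k=X(q\otimes b)$. This proves \eqref{inv}, because
$\sigma^{-1}=Y^{-1}X$.

\smallskip
\bla{ii} Consider the homomorphisms $\cB\to\cB\otimes\cA\otimes\cA$ given by
\[
e_1(b)=b\otimes1\otimes1,\qquad e_2(b)=F(b)\otimes1,\qquad
e_3=(F\otimes\id)F=(\id\otimes\phi)F,
\]
and abbreviate $[e_1,e_2,e_3]$ to $[123]$, and so on. The three homomorphisms
\[
z\mapsto z\otimes1,\qquad\id\otimes\phi,\qquad F\otimes\id
\]
carry the pair $(j,F)$ to $(e_1,e_2)$, $(e_1,e_3)$ and $(e_2,e_3)$
respectively. Thus the exchange rule applies to any two adjacent indices in
increasing order, and
\begin{align*}
[123]\,\sigma_1\sigma_2\sigma_1&=[213]\,\sigma_2\sigma_1
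=[231]\,\sigma_1=[321],\\
[123]\,\sigma_2\sigma_1\sigma_2&=[132]\,\sigma_1\sigma_2
=[312]\,\sigma_2=[321].
\end{align*}
It remains to cancel $[123]$. This map is the composition of the bijections
\[
\cB_3\xrightarrow{\ \id\otimes X\ }\cB_2\otimes\cA
\xrightarrow{\ X\otimes\id\ }\cB\otimes\cA\otimes\cA,
\]
which sends $b\otimes q\otimes r$ to
$e_1(b)\,(F\otimes\id)\bigl(j(q)F(r)\bigr)=e_1(b)e_2(q)e_3(r)$.

\smallskip
\bla{iii} The multiplicativity of $j$ and $F$ and the exchange rule give
\begin{align*}
X(\id\otimes\mu)\sigma_1\sigma_2&=[j,F,F]\,\sigma_1\sigma_2=[F,F,j]
=X\sigma(\mu\otimes\id),\\
X(\mu\otimes\id)\sigma_2\sigma_1&=[j,j,F]\,\sigma_2\sigma_1=[F,j,j]
=X\sigma(\id\otimes\mu),
\end{align*}
and we cancel $X$.

\smallskip
\bla{iv} This is \eqref{rule} for $\psi=\id\otimes\epsilon$, since then
$f=g=\id$.
\end{proof}

Classically, $e_1$, $e_2$ and $e_3$ are dual to the maps sending
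$(p,g,h)\in P\times G\times G$ to the three points $p$, $pg$ and $pgh$ of one
fiber.

The proofs of \bla{ii}--\bla{iv} use neither the antipode nor the
*-structure. They are valid for any comodule algebra over a bialgebra for
which $X$ is bijective. If the bialgebra has a bijective antipode, then $T$
has the inverse $b\otimes a\mapsto(1\otimes\kappa^{-1}(a))F(b)$, so that
$\sigma=X^{-1}TX$ is invertible even without a *-structure. Thus the
generality of \cite{dhhw} is covered too.

\section{Extension to Differential Forms}

Let $\Gamma$ be a bicovariant first-order *-calculus over $G$, and let
$\Gamma^\wedge$ be either its universal differential envelope or its braided
exterior algebra \cite{d-qpb,w}. In both cases $\Gamma^\wedge$ is a
graded-differential Hopf *-algebra with bijective antipode, and we keep the
symbols $\phi$, $\epsilon$, $\kappa$. Degrees are denoted by $\partial$.
Involutions obey $(wu)^*=(-1)^{\partial w\,\partial u}u^*w^*$. In a graded
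tensor product of algebras the involution acts factorwise, and
\[
(w\otimes\vartheta)(u\otimes\eta)
=(-1)^{\partial\vartheta\,\partial u}\,wu\otimes\vartheta\eta.
\]

A calculus on $P$ is a graded-differential *-algebra $\Omega(P)$, generated
by $\Omega^0(P)=\cB$, such that $F$ extends to a homomorphism
$\gF\colon\Omega(P)\to\Omega(P)\grten\Gamma^\wedge$ of graded-differential
*-algebras. The extension is again a coaction. Put $j(w)=w\otimes1$, and let
$\Omega(M)$ be the graded-differential *-subalgebra on which $\gF$ and $j$
agree. Let $\cW_n$ be the $n$-fold tensor power of $\Omega(P)$ over
$\Omega(M)$, and $\mu\colon\cW_2\to\Omega(P)$ the product. On $\cW_2$ we have
\[
d(w\otimes u)=dw\otimes u+(-1)^{\partial w}w\otimes du,\qquad
(w\otimes u)^*=(-1)^{\partial w\,\partial u}u^*\otimes w^*.
\]
The canonical filtration of $\Omega(P)$ is
\[
\Omega_k(P)=\gF^{-1}\Bigl(\Omega(P)\grten
\bigoplus_{l\leq k}\Gamma^{\wedge l}\Bigr),\qquad k\geq0,
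\]
and $\Omega_0(P)=\hor(P)$ consists of the horizontal forms. Tensor products
$\grten_M$ involving these subspaces denote their images in $\cW_2$.

Brackets of homomorphisms are defined exactly as before, without signs. Put
$\gX=[j,\gF]$ and $\gY=[\gF,j]$. For every calculus on $P$ the map
$\gX\colon\cW_2\to\Omega(P)\grten\Gamma^\wedge$ is bijective
\cite[Proposition~2 and Section~4]{d-ext}. We define
$\gt(\vartheta)=\gX^{-1}(1\otimes\vartheta)$ and $\gs=\gX^{-1}\gY$. If
$\gF(w)=\sum_\alpha w_\alpha\otimes\vartheta_\alpha$ with homogeneous
factors, then
\begin{equation}\label{g-def}
\gs(w\otimes u)=\sum_\alpha(-1)^{\partial\vartheta_\alpha\,\partial u}\,
w_\alpha u\,\gt(\vartheta_\alpha).
\end{equation}
This is the operator $\gs_M$ of \cite{d-braid}, with the graded twist written
out. It is an $\Omega(M)$-bimodule map, and it reduces to $\sigma$ in degree
zero.

\begin{pro}\label{g-main}
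\bla{i} The operator $\gs$ is invertible, $\gs^{-1}={*}\gs{*}$, and
\begin{equation}\label{g-inv}
\gs^{-1}(u\otimes w)=\sum_\alpha
(-1)^{\partial\vartheta_\alpha(\partial u+\partial w_\alpha)}\,
\gt\bigl(\kappa^{-1}(\vartheta_\alpha)\bigr)\,uw_\alpha.
\end{equation}
For every $k\geq0$ it maps $\Omega_k(P)\grten_M\Omega(P)$ onto
$\Omega(P)\grten_M\Omega_k(P)$.

\smallskip
\bla{ii} The braid equation $\gs_1\gs_2\gs_1=\gs_2\gs_1\gs_2$ holds on
$\cW_3$.

\smallskip
\bla{iii} We have $\gs(\mu\otimes\id)=(\id\otimes\mu)\gs_1\gs_2$ and
$\gs(\id\otimes\mu)=(\mu\otimes\id)\gs_2\gs_1$.

\smallskip
\bla{iv} We have $\mu\gs=\mu$.

\smallskip
\bla{v} We have $d\gs=\gs d$.
\end{pro}

\begin{proof}
The maps $z\mapsto z\otimes1$, $\id\otimes\phi$, $\gF\otimes\id$ and
$\id\otimes\epsilon$ are homomorphisms of the graded tensor product algebras.
Apart from this, the proofs of Proposition~\ref{main}\,\bla{ii}--\bla{iv}
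use only the coaction axioms and the bijectivity of the Galois map, and they
permute no tensor factors. They therefore prove \bla{ii}--\bla{iv} word for
word. By the Leibniz rule $\gX$ and $\gY$ both commute with $d$, which gives
\bla{v}.

For \bla{i}, the sign in the conjugation of $\cW_2$ is the sign in
$(wu)^*$, so $\gY{*}={*}\gX$. As before, $\gs{*}$ is an involution. The map
$T(w\otimes\vartheta)=\gF(w)(1\otimes\kappa(\vartheta))$ again satisfies
$T\gX=\gY$, whence
\[
\gY\Bigl(\gt\bigl(\kappa^{-1}(\vartheta)\bigr)\,v\Bigr)
=(1\otimes\vartheta)(v\otimes1)
=(-1)^{\partial\vartheta\,\partial v}\,v\otimes\vartheta.
\]
Thus $\gY$ sends the right side of \eqref{g-inv} to $\gX(u\otimes w)$, and
\eqref{g-inv} follows.

Finally, let $w\in\Omega_k(P)$, so that all $\vartheta_\alpha$ can be chosen
of degree at most $k$. The maps $\gt$ and $\kappa^{-1}$ preserve degrees.
Hence $\gt(\vartheta_\alpha)$ and $\gt(\kappa^{-1}(\vartheta_\alpha))$ are
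sums of tensors whose two factors have degree at most $k$, and such factors
lie in $\Omega_k(P)$. Now \eqref{g-def} and \eqref{g-inv} give
$\gs(w\otimes u)\in\Omega(P)\grten_M\Omega_k(P)$ and
$\gs^{-1}(u\otimes w)\in\Omega_k(P)\grten_M\Omega(P)$. These are the two
inclusions required.
\end{proof}

\section{Classical Structure Groups}

We return to the notation of Section~2, and compare $\sigma$ with $F$ and
$\tau$. The group acts on either factor of $\cB_2$, through the maps
$L,R\colon\cB_2\to\cB_2\otimes\cA$ given by
\[
L(b\otimes q)=\sum_kb_k\otimes q\otimes c_k,\qquad
R(b\otimes q)=b\otimes F(q).
\]
Since $[12]=X(\,\cdot\,)\otimes1$ and $[23]=(F\otimes\id)X$, we have
\[
[12]\,\tau(a)=1\otimes a\otimes1,\qquad[23]\,\tau(a)=1\otimes1\otimes a.
\]

\begin{lem}\label{half}
For every structure group, $(\sigma\otimes\id)L=R\sigma$ and
\[
\sigma_1\sigma_2\bigl(\tau(a)\otimes b\bigr)=b\otimes\tau(a).
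\]
\end{lem}

\begin{proof}
We have $(Y\otimes\id)L=[31]$ and $(X\otimes\id)R=[13]$. So $X\otimes\id$
turns the first equality into $[31]=[13]\sigma$. Since
$[123]\sigma_1\sigma_2=[231]$, the map $[123]$ sends both sides of the second
equality to $b\otimes1\otimes a$.
\end{proof}

The mirror images of these two equalities single out the classical groups.

\begin{pro}
The four statements below are equivalent.

\smallskip
\bla{i} The Hopf algebra $\cA$ is commutative, that is, $G$ is classical.

\smallskip
\bla{ii} $L\sigma=(\sigma\otimes\id)R$.

\smallskip
\bla{iii} $\sigma_2\sigma_1\bigl(b\otimes\tau(a)\bigr)=\tau(a)\otimes b$ for
all $a\in\cA$ and $b\in\cB$.

\smallskip
\bla{iv} $\sigma^2=\id$.
\end{pro}

\begin{proof}
If $\cA$ is commutative, then $T$ is a homomorphism with $Tj=F$ and $TF=j$.
The exchange rule for $\psi=T$ reads $Y\sigma=X$, which is \bla{iv}.

By Lemma~\ref{half}, \bla{iv} implies both \bla{ii} and \bla{iii}.

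Statement \bla{ii} and the lemma give $R\sigma^2=(\sigma^2\otimes\id)R$. We
compose with $\mu\otimes\id$ and use $(\mu\otimes\id)R=X$ and
$\mu\sigma=\mu$. The result is $X\sigma^2=X$, which is \bla{iv}.

Since $[123]\sigma_2\sigma_1=[312]$, statement \bla{iii} says that $e_3(b)$
commutes with $1\otimes a\otimes1$. Applying
$\id\otimes\id\otimes\epsilon$, we find that $F(b)$ commutes with
$1\otimes a$. So does $j(b)$, and $X$ is onto. Hence $1\otimes a$ is central
in $\cB\otimes\cA$, which gives \bla{i}.
\end{proof}

\end{document}
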